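# The lower tail without weak dependence: converses to Janson's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson and Warnke proved that Janson's lower-tail inequality is asymptotically sharp when the dependence parameter δ tends to 0. We prove converses that do not assume weak dependence.

- Their lower bound holds as soon as log(1+δ) = o(ε²μ), and "o" cannot be replaced by "O".
- For every family of sets of bounded size, Janson's inequality applied to the best reweighted subfamily gives the whole lower tail up to a constant factor in the exponent.
- A single third-moment condition gives Cramér's theorem for the lower tail.
- Poisson approximation holds with multiplicative error for all decreasing events.

As a consequence, for every graph or uniform hypergraph H we find the sharp moderate lower-tail rate of the H-count at every density bounded away from 1. We also obtain a variational formula for its large-deviation rate outside finitely many windows p = Θ(n^{−α}).

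## 1. Introduction

### 1.1 Setting

Let $(Y_i)_{i\in\Gamma}$ be finitely many independent Bernoulli variables with means $p_i\in(0,1)$, and let $\hat p=\max_i p_i$. Put $Y_S=\prod_{i\in S}Y_i$ and $p_S=\mathbb EY_S$. Let $\mathcal A$ be a finite nonempty family of nonempty subsets of $\Gamma$, with repetitions allowed, and let
$$X=\sum_{A\in\mathcal A}w_AY_A\quad(w_A>0),\qquad \mu=\mathbb EX,\qquad \sigma^2=\operatorname{Var}X .$$
Write $A\approx A'$ if $A\cap A'\ne\emptyset$; this includes $A=A'$. Define
$$m_A=w_Ap_A,\qquad D_A=\sum_{A'\approx A}w_{A'}p_{A'\setminus A},\qquad \Lambda=\sum_Am_AD_A,$$
$$T=\sum_{A'\approx A\approx A''}w_Aw_{A'}w_{A''}\,p_{A\cup A'\cup A''}.$$
Since $\operatorname{Cov}(Y_A,Y_{A'})=p_{A\cup A'}(1-p_{A\cap A'})$, we have $(1-\hat p)\Lambda\le\sigma^2\le\Lambda$.

Let $\Pi=\max_Ap_A$. We call $X$ *unweighted* if all $w_A=1$, and then define $\delta$ by $\Lambda=(1+\delta)\mu$. Put
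$$h(y)=y\log y-y+1,\qquad i_p(q)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.$$
Thus $h(1-\varepsilon)$ is the $\varphi(-\varepsilon)$ of [JW], and $\varepsilon^2/2\le h(1-\varepsilon)\le\varepsilon^2$. For unweighted $X$, Janson's inequality [J] states that
$$\mathbb P(X\le(1-\varepsilon)\mu)\le\exp\{-h(1-\varepsilon)\mu^2/\Lambda\}.\tag{1}$$

### 1.2 Previous results

The main theorem of Janson and Warnke [JW, Theorem 1] is the following converse. If $X$ is unweighted, $\delta,\Pi\le2^{-14}$ and $\varepsilon^2\mu\ge1$, then
$$\mathbb P(X\le(1-\varepsilon)\mu)\ge e^{-(1+\xi)h(1-\varepsilon)\mu},\qquad \xi=135\max\{\Pi^{1/8},\delta^{1/8},(\varepsilon^2\mu)^{-1/4}\}.\tag{2}$$
They also showed that the exponent in (1) has the right order when $\delta=O(1)$, and in several symmetric examples such as subgraph counts. For the number of copies of $H$ they found the leading constant in two cases:

- $H$ has a unique least expected subgraph, and it occurs once in $H$ (their Theorem 4). This needs an extra factor $\log(1/\varepsilon)$ in the hypothesis, whose removal they left open.
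- The least expected subgraph is an edge, and $\varepsilon\to0$ or $\varepsilon\to1$ (their Theorem 5).

Later work on the leading constant mostly concerns fixed $\varepsilon$. Kozma and Samotij [KS] proved a mean-field variational formula under degree and codegree hypotheses. It covers every graph $H$ when $p\gg n^{-1/m_2(H)}$, where $m_2$ is the 2-density. The variational problem is studied in [Zha, C, HL]. For strictly 2-balanced $H$, Jenssen, Perkins, Potukuchi and Simkin [JPPS] treated part of the window $p=\Theta(n^{-1/m_2(H)})$, and Kwan and Pham [KP] treated all of it. Both works extend to classes of hypergraphs at critical density. Finer asymptotics in sparse regimes are known for $\mathbb P(X=0)$ [MNPS] and for triangle counts [LPY].

Moderate deviations of subgraph counts have been studied by cumulant and Stein methods [DE, Zh, BER]. Those methods treat the two tails alike, whereas the upper-tail analogue of Theorem 5(a) below is false (see §7.1).

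### 1.3 New results

The first theorem removes the smallness assumptions from (2).

**Theorem 1.** There is an absolute constant $C$ such that, for every unweighted $X$ and every $\varepsilon\in[0,1]$,
$$\mathbb P(X\le(1-\varepsilon)\mu)\ge\frac1{1+\delta}\exp\Big\{-\frac{h(1-\varepsilon)\mu+C\log(2+\varepsilon^2\mu)}{1-\Pi}\Big\}.$$

So for $\Pi\le1/2$ and arbitrary $\delta$, the bound (2) holds with
$$\xi=O\Big(\Pi+\frac{\log(1+\delta)+\log(2+\varepsilon^2\mu)}{\varepsilon^2\mu}\Big).$$
The requirement $\delta\to0$ becomes $\log(1+\delta)=o(\varepsilon^2\mu)$. An example in §3 shows that $O(\varepsilon^2\mu)$ would not suffice.

When $\delta$ is large, the Poisson exponent need not be the true one. The next theorem finds the true order without any symmetry, degree or codegree hypothesis. For $\theta\in[0,1]^{\mathcal A}$ let $X_\theta=\sum_A\theta_Aw_AY_A\le X$. Let $\mu(\theta)$, $D_A(\theta)$ and $\Lambda(\theta)$ be the quantities above for the weights $\theta_Aw_A$, and put
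$$J(x)=\sup_{\theta\ne0}\frac{(\mu(\theta)-x)_+^2}{\Lambda(\theta)}.$$

**Theorem 2.** Suppose $|A|\le k$ for all $A\in\mathcal A$. Then for every $x\in[0,\mu]$,
$$\tfrac12J(x)\ \le\ -\log\mathbb P(X\le x)\ \le\ \frac{4\cdot8^k}{1-\hat p}\,\big(J(x)+1\big).$$
If moreover $D_A\ge\beta\Lambda/\mu$ for some $\beta>0$ and all $A$, then
$$\frac{\varepsilon^2\mu^2}{\Lambda}\le J((1-\varepsilon)\mu)\le\frac{1}{\beta^2(1-\hat p)^2}\cdot\frac{\varepsilon^2\mu^2}{\Lambda}.$$

The quantity $\Lambda/\mu$ is a weighted average of the $D_A$, so $\beta=1$ for every transitive family. Thus the second statement proves in general the principle, suggested in [JW], that symmetry makes (1) sharp up to a constant. Both the reweighting and the exponential dependence on $k$ are necessary (§4).

For moderate deviations we obtain the exact constant, and in a smaller range the probability itself. Let $\overline N(z)=\mathbb P(Z\ge z)$ for a standard normal $Z$.

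**Theorem 3.** There is an absolute constant $C$ such that the following holds for every $X$. Let $\gamma=T/\sigma^3$, let $z\ge0$ satisfy $\gamma(1+z)\le2^{-9}$, and put $\kappa=\gamma(1+z)^3$. Then
$$\Big|\log\frac{\mathbb P(X\le\mu-z\sigma)}{\overline N(z)}\Big|\le C(\kappa+\kappa^{1/5}).$$

Hence, if $\gamma\to0$, the ratio tends to 1 for $z=o(\gamma^{-1/3})$, and $\log\mathbb P(X\le\mu-z\sigma)\sim-z^2/2$ for $1\ll z\ll\gamma^{-1}$. These are the classical ranges for binomial variables, where they are optimal. In particular, if $\hat p\to0$, $\varepsilon^2\mu^2/\Lambda\to\infty$ and $\varepsilon\mu T/\Lambda^2\to0$, then (1) is asymptotically sharp however large $\delta$ is.

The fourth theorem extends Poisson approximation from the count to all decreasing events. Let $(\xi_A)_{A\in\mathcal A}$ be independent Bernoulli variables with means $p_A$. Let $\Delta$ be the sum of $p_{A\cup A'}$ over unordered pairs of distinct intersecting members of $\mathcal A$. In the unweighted case $\Delta=\delta\mu/2$.

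**Theorem 4.** For every decreasing $F:\{0,1\}^{\mathcal A}\to[0,\infty)$,
$$e^{-\Delta/(1-\Pi)}\,\mathbb EF((\xi_A)_A)\le\mathbb EF((Y_A)_A)\le e^{\Delta/(1-\Pi)}\,\mathbb EF((\xi_A)_A).$$

**Subgraph counts.** Let $H$ be a fixed graph or uniform hypergraph with at least one edge. We assume it has no isolated vertices, since these only rescale the count. Let $X$ count the copies of $H$ in the binomial random (hyper)graph on $n$ vertices with edge probability $p$. We identify subgraphs with nonempty edge sets and put
$$\Psi_G=n^{v_G}p^{e_G},\qquad\Phi=\min_{G\subseteq H}\Psi_G.$$

Call $p=p(n)$ *noncritical* if there is a pair $(v,e)$ such that $\Psi_G/\Phi\to\infty$ for every $G\subseteq H$ with $(v_G,e_G)\ne(v,e)$. The function $\alpha\mapsto\min_G(v_G-\alpha e_G)$ has finitely many breakpoints. So, up to passing to subsequences, this excludes only finitely many windows $p=\Theta(n^{-\alpha})$.

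For noncritical $p$, the *cores* are the subgraphs of $H$ with $v$ vertices and $e$ edges. Let $\mathcal B$ be the set of all copies of cores in the complete (hyper)graph $K_n$. For $y\in[0,1]^{\mathcal B}$, let $t(y)$ be the average of $\prod_{B\in\mathcal B,\,B\subseteq A}y_B$ over the copies $A$ of $H$ in $K_n$. With $\pi=p^e$, put
$$\mathcal R(\eta)=\min\Big\{\sum_{B\in\mathcal B}i_\pi(\pi y_B):\ t(y)\le\eta\Big\}.$$

**Theorem 5.** Suppose that $p$ is bounded away from 1 and $\Phi\to\infty$.

(a) Let $\varepsilon=\varepsilon(n)\to0$ with $\varepsilon\ge0$; here $p$ may be critical. If $\varepsilon^2\Phi\to\infty$, then
$$-\log\mathbb P(X\le(1-\varepsilon)\mu)\sim\frac{\varepsilon^2\mu^2}{2\sigma^2}.$$
If $\varepsilon^3\Phi\to0$, then $\mathbb P(X\le(1-\varepsilon)\mu)\sim\overline N(\varepsilon\mu/\sigma)$.

(b) If $p$ is noncritical, then $-\log\mathbb P(X\le\eta\mu)\sim\mathcal R(\eta)$ for every fixed $\eta\in[0,1)$.

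Part (a) removes the factor $\log(1/\varepsilon)$ from [JW, Theorem 4], since that factor matters only when $\varepsilon\to0$. Part (b) was known when there is exactly one core [JW] and when the cores are edges [KS]. Our proof reduces the general case to the abstract theorem of [KS].

For example, let $H$ be two triangles sharing a vertex, and let $n^{-2/3}\ll p\ll n^{-1/2}$. The cores are the two triangles. If $\bar y$ is the average of $y$, then Cauchy–Schwarz over the shared vertex gives $t(y)\ge\bar y^2-O(1/n)$. By convexity a constant $y$ is asymptotically optimal, so
$$-\log\mathbb P(X\le\eta\mu)\sim h(\sqrt\eta)\binom n3p^3 .$$

We do not determine the leading constant for fixed $\varepsilon$ inside the critical windows. That is the regime of [JPPS, KP] for strictly 2-balanced $H$.

**Sources of ideas.** Lemma 6(a) is a known property of associated variables [DDR]. Lemma 6(b) uses the conditional Harris argument of [JW, §3.2]. The parameter $\gamma$ is essentially that of Barbour, Karoński and Ruciński [BKR], and §5 uses size-bias Stein identities [GR] and standard Gaussian interpolation. Theorem 4 combines Lindeberg's replacement method with the argument of Boppana and Spencer [BS] for the event $X=0$; its additive counterpart is in [AGG]. The common mechanism is that, for monotone test functions, Harris's inequality turns additive errors into multiplicative ones.

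## 2. Preliminaries

Harris's inequality [H] says that two increasing functions of independent variables are nonnegatively correlated. In particular, for any family $\mathcal B$ of nonempty sets,
$$\mathbb P(Y_B=0\text{ for all }B\in\mathcal B)\ge\prod_B(1-p_B)\ge\exp\Big\{-\sum_B\frac{p_B}{1-p_B}\Big\}.\tag{3}$$

For a function $F$ of $(Y_i)$, let $F^S$ be obtained by setting $Y_i=1$ for all $i\in S$. Then $\mathbb E[Y_SF]=p_S\,\mathbb EF^S$, and therefore
$$\mathbb E[(X-\mu)f(X)]=\sum_Am_A\,\mathbb E[f(X^A)-f(X)].\tag{4}$$
Put $U_S=\sum_{A:\,A\cap S\ne\emptyset}w_AY_{A\setminus S}$. This is increasing both in $(Y_i)$ and in $S$, and
$$0\le X^S-X\le U_S,\qquad\mathbb EU_A=D_A,\qquad T=\sum_Am_A\,\mathbb EU_A^2 .$$

Take $f(x)=e^{-sx}$ with $s\ge0$. The right side of (4) is at least $-s\sum_Am_A\mathbb E[U_Ae^{-sX}]$, which by Harris is at least $-s\Lambda\,\mathbb Ee^{-sX}$. Integrating gives $\log\mathbb Ee^{-s(X-\mu)}\le s^2\Lambda/2$. This yields the standard weighted Janson bound
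$$\mathbb P(X\le\mu-r\sqrt\Lambda)\le e^{-r^2/2}\qquad(r\ge0).\tag{5}$$

The function $y\mapsto i_p(py)$ and its derivative vanish at $y=1$, and its second derivative is $p/(y(1-py))$. Hence for $y\in[0,1]$,
$$p\,h(y)\le i_p(py)\le\frac{p\,h(y)}{1-p},\qquad 0\le-\frac d{dy}\,i_p(py)\le\frac{p\log(1/y)}{1-p}.\tag{6}$$

**Lemma 6.** Let $\phi:\mathbb R\to\mathbb R$ be convex.

(a) $\mathbb E\phi(X)\ge\mathbb E\phi(\sum_Aw_A\xi_A)$.

(b) Choose a nonempty $B(A)\subseteq A$ for each $A$, and put $L=\sum_Aw_Ap_{A\setminus B(A)}Y_{B(A)}$. Then $\mathbb E\phi(X)\ge\mathbb E\phi(L)$.

*Proof.* (a) Take the $\xi_A$ independent of $(Y_i)$, and replace the $Y_A$ by the $\xi_A$ one at a time. Let $R$ be the sum of the other terms when $Y_A$ is replaced. The expectation decreases by
$$\mathbb E\big[(Y_A-p_A)(\phi(R+w_A)-\phi(R))\big].$$
This is nonnegative by Harris, because $\phi(R+w_A)-\phi(R)$ is increasing in $R$.

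(b) Let $\phi'$ be the right derivative, so that $\phi(X)\ge\phi(L)+\phi'(L)(X-L)$. With $B=B(A)$, the term $A$ contributes
$$w_Ap_B\,\mathbb E\big[\phi'(L^B)(Y_{A\setminus B}-p_{A\setminus B})\big]$$
to $\mathbb E[\phi'(L)(X-L)]$. This is nonnegative by Harris. ∎

## 3. Proof of Theorem 1

Put $x=(1-\varepsilon)\mu$, $m=\lfloor x\rfloor$, $I=h(1-\varepsilon)\mu$, $R=2+\varepsilon^2\mu$ and $a=1/(1-\Pi)$. Let $X^*=\sum_A\xi_A$. The constants $C_i$ below are absolute. By (3), $\mathbb P(X=0)\ge e^{-a\mu}$, so we may assume $\mu\ge64$.

**Step 1.** *For integers $0\le j\le\mu$,*
$$\mathbb P(X^*=j)\ge\frac1{7\sqrt\mu}\,e^{-a\mu h(j/\mu)}.\tag{7}$$

The case $j=0$ is immediate. Otherwise choose $s\ge0$ so that $X^*$ has mean $j$ under the measure $Q$ with density proportional to $e^{-sX^*}$. Then
$$\mathbb P(X^*=j)=Q(X^*=j)\,\mathbb Ee^{s(j-X^*)}.$$
Under $Q$, the variable $X^*$ is a sum of independent Bernoulli variables with integer mean. By Darroch's theorem [D], this mean is a mode. The variance is at most $\mu$, so Chebyshev's inequality gives
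$$Q(X^*=j)\ge\frac{3/4}{4\sqrt\mu+1}\ge\frac1{7\sqrt\mu}.$$
Now let $Q'$ be the product measure with marginals $p_Aj/\mu$, under which $X^*$ also has mean $j$. Changing measure to $Q'$ and using Jensen's inequality and (6),
$$\mathbb Ee^{s(j-X^*)}\ge\exp\Big\{-\sum_Ai_{p_A}(p_Aj/\mu)\Big\}\ge e^{-a\mu h(j/\mu)}.$$
This proves (7).

**Step 2.** *We have $\mathbb E(m+1-X^*)_+\ge\sqrt\mu\,e^{-b}$, where $b=a(I+C_1\log R)$.*

Suppose first that $\varepsilon\le1/2$, and let $\ell=\sqrt{\mu/R}$. Then $\ell\ge1$, $\varepsilon\ell\le1$ and $\ell^2\le\mu/2$. Every integer $j\in[m-\ell,m]$ satisfies $j\ge x-2\ell\ge\mu/4$. Since $|h'(y)|\le2(1-y)$ on $[1/4,1]$,
$$\mu h(j/\mu)\le I+4\ell(\varepsilon+2\ell/\mu)\le I+8.$$
Summing (7) over these $j$ with weights $m+1-j$ gives
$$\mathbb E(m+1-X^*)_+\ge\frac{\ell^2}{14\sqrt\mu}\,e^{-a(I+8)}=\frac{\sqrt\mu}{14R}\,e^{-a(I+8)}.$$

If $\varepsilon>1/2$, then $\mu\le4R$. Convexity of $h$ gives
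$$\mu h(m/\mu)-I\le\mu\big(h(0)-h(1/\mu)\big)=1+\log\mu,$$
so (7) with $j=m$ suffices.

**Step 3.** By Lemma 6(a), $\mathbb E(m+1-X)_+\ge\sqrt\mu\,e^{-b}$. Since $X$ is an integer, $m\le\mu$ and $\Lambda\ge1$, for $u\ge1$ we have
$$(m+1-X)_+\le2u\sqrt\Lambda\,\mathbf 1_{\{X\le m\}}+(\mu-u\sqrt\Lambda-X)_+.$$
By (5), the last term has expectation at most $\sqrt\Lambda\,e^{-u^2/2}$. Hence
$$\frac{e^{-b}}{\sqrt{1+\delta}}\le2u\,\mathbb P(X\le m)+e^{-u^2/2}.$$
Take $u^2=2b+\log(4+4\delta)$, which is at most $C_2aR(1+\delta)$. Then
$$\mathbb P(X\le m)\ge\frac{e^{-b}}{4u\sqrt{1+\delta}}\ge\frac{e^{-b}}{4\sqrt{C_2aR}\,(1+\delta)}.$$
Finally $4\sqrt{C_2aR}\le R^{C_3a}$, because $R\ge2$ and $a\ge1$. ∎

**The condition on δ is sharp.** Let $X=Y_0\sum_{i=1}^{n^2}Y_i$, where $p_i=1/n$ for $i\ge1$, $p_0=1-\varepsilon$, and $\varepsilon^2n=\frac14\log n$. Then $\Pi\to0$, $\mu=(1-\varepsilon)n$ and $\delta\le n$, so $\log(1+\delta)=O(\varepsilon^2\mu)$. Chernoff's bound gives
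$$\mathbb P(X\le(1-\varepsilon)\mu)\le\varepsilon+e^{-(2-o(1))\varepsilon^2n}=n^{-1/2+o(1)},$$
whereas $e^{-h(1-\varepsilon)\mu}=n^{-1/8+o(1)}$.

## 4. Proof of Theorem 2

The first inequality follows from $X\ge X_\theta$ and (5). For the second, define
$$q(r)=\max_{\theta\in[0,1]^{\mathcal A}}\big(\mu(\theta)-r\sqrt{\Lambda(\theta)}\big)\qquad(r\ge0).$$
This function is convex, nonnegative and nonincreasing. Applying (5) to a maximiser gives
$$\mathbb P(X<q(r))\le e^{-r^2/2},\tag{8}$$
which is trivial if the maximiser is $\theta=0$.

Rescaling $\theta$ so that $\max_A\theta_A=1$ does not decrease the ratio defining $J(x)$, so that supremum is attained. It follows that $q(\sqrt{J(x)})=x$ for $x\in[0,\mu]$.

Put $r_0=\sqrt{J(0)}$. For $r\le r_0$, the optimiser of $J(0)$ gives a nonnegative value in the definition of $q(r)$. So the maximum is attained at some $\theta\ne0$. In particular, $q$ is strictly decreasing on $[0,r_0]$.

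The optimality conditions for $\theta$ identify the subsets that should be suppressed.

**Lemma 7.** For $0<r\le r_0$ there are nonempty sets $B(A)\subseteq A$ and numbers $y_B\in[0,1]$, indexed by the nonempty $B\subseteq\Gamma$, such that
$$\sum_Am_A(1-y_{B(A)})\le q(r),\qquad\sum_Bp_By_B^2\le8^kr^2.$$

*Proof.* Take a maximiser $\theta\ne0$ and put $s=r/\sqrt{\Lambda(\theta)}$. The partial derivative of the objective in $\theta_A$ is $m_A(1-sD_A(\theta))$. If it is positive then $\theta_A=1$, and if it is negative then $\theta_A=0$. Hence
$$\sum_Am_A(1-sD_A(\theta))_+=\sum_A\theta_Am_A(1-sD_A(\theta))=\mu(\theta)-s\Lambda(\theta)=q(r).\tag{9}$$

Put $d_B=\sum_{A'\supseteq B}\theta_{A'}w_{A'}p_{A'\setminus B}$. Among the sets $B\subseteq A\cap A'$, the largest value of $p_{A'\setminus B}$ is $p_{A'\setminus A}$. Therefore
$$D_A(\theta)\le\sum_{\emptyset\ne B\subseteq A}d_B\le2^kD_A(\theta).$$
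Let $B(A)$ maximise $d_B$ over the nonempty $B\subseteq A$, and put $y_B=\min\{1,2^ksd_B\}$. Then $1-y_{B(A)}\le(1-sD_A(\theta))_+$, so (9) gives the first claim. Also
$$\sum_Bp_Bd_B^2=\sum_A\theta_Am_A\sum_{\emptyset\ne B\subseteq A}d_B\le2^k\Lambda(\theta),$$
which gives the second. ∎

Fix $x$, and put $\rho=\sqrt{J(x)}$ and $b=8^k(\rho+1)^2/(1-\hat p)\ge8$. Since $(\rho+1)^2\le2(J(x)+1)$, it suffices to prove $\mathbb P(X\le x)\ge e^{-2b}$.

**Case 1: $\rho+1\ge r_0$.** Apply Lemma 7 with $r=r_0$. Since $q(r_0)=0$, every $A$ contains a set $B$ with $y_B=1$. Applying (3) to these sets gives $\mathbb P(X=0)\ge e^{-b}$.

**Case 2: $\rho+1<r_0$.** Apply Lemma 7 with $r=\rho+1$, and put $g=x-q(\rho+1)>0$. Let
$$c_B=\sum_{A:\,B(A)=B}w_Ap_{A\setminus B},\qquad V=\sum_Bc_B\xi_B,$$
where the $\xi_B$ are independent Bernoulli variables with means $p_B$. Apply Lemma 6(b), merge the terms with equal $B(A)$, and then apply Lemma 6(a). This gives
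$$\mathbb E(x-X)_+^2\ge\mathbb E(x-V)_+^2.$$

Let $Q$ be the product measure under which $\xi_B$ has mean $(1-y_B)p_B$. By Lemma 7, $\mathbb E_QV\le x-g$ and
$$\mathbb E\Big(\frac{dQ}{d\mathbb P}\Big)^2=\prod_B\Big(1+\frac{p_By_B^2}{1-p_B}\Big)\le e^b.$$
By Cauchy–Schwarz,
$$g^2\le\big(\mathbb E_Q(x-V)_+\big)^2\le e^b\,\mathbb E(x-X)_+^2.\tag{10}$$

For $v\ge1$, convexity of $q$ gives $q(\rho+v)\ge x-vg$. So (8) gives $\mathbb P(X<x-vg)\le e^{-v^2/2}$. Combining this with (10), for every $u\ge1$,
$$e^{-b}\le\int_0^\infty2v\,\mathbb P(X<x-vg)\,dv\le u^2\,\mathbb P(X<x)+2e^{-u^2/2}.$$
Taking $u^2=2b+2\log4\le5b$ gives $\mathbb P(X<x)\ge e^{-b}/(10b)\ge e^{-2b}$, as required.

**The last assertion.** The lower bound on $J$ comes from $\theta\equiv1$. For the upper bound,
$$\sqrt{\Lambda(\theta)\Lambda}\ge\operatorname{Cov}(X_\theta,X)\ge(1-\hat p)\sum_A\theta_Am_AD_A\ge(1-\hat p)\beta\,\mu(\theta)\Lambda/\mu.$$
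Combine this with $\mu(\theta)-(1-\varepsilon)\mu\le\varepsilon\mu(\theta)$. ∎

**Two examples.** Let all $p_i=1/2$.

*Reweighting is necessary.* Let $\mathcal A$ be the disjoint union of a star and a matching, each with $n$ edges. Then $\mu^2/\Lambda=O(1)$, but $\mathbb P(X=0)\le(3/4)^n$.

*The constant must be exponential in $k$.* Let $X$ be the sum of $M$ independent copies of $\prod_{i=1}^k(Y_i+Y_i')$. Then $\beta=1$, $\mu=M$ and $\Lambda\ge\sigma^2=M((3/2)^k-1)$. So $J(0)\le4M/((3/2)^k-1)$, while $-\log\mathbb P(X=0)\ge M(3/4)^k$. Letting $M\to\infty$ shows that the constant in Theorem 2 is at least $((9/8)^k-1)/4$.

## 5. Proof of Theorem 3

**Lemma 8.** Let $f\in C^2(\mathbb R)$ satisfy $|f''|\le G$, where $G$ is nonincreasing. Then
$$\big|\mathbb E[(X-\mu)f(X)]-\sigma^2\,\mathbb Ef'(X)\big|\le\tfrac52\,T\,\mathbb EG(X).$$

*Proof.* Since $0\le X^A-X\le U_A$, Taylor's theorem gives
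$$|f(X^A)-f(X)-(X^A-X)f'(X)|\le\tfrac12U_A^2\,G(X).$$
Here $U_A^2$ is increasing and $G(X)$ is decreasing. By Harris, these errors contribute at most $\frac12T\,\mathbb EG(X)$ to (4).

Identity (4) with $f(x)=x$ gives $\sigma^2=\sum_Am_A\mathbb E(X^A-X)$. So it remains to bound $\sum_Am_A\operatorname{Cov}(X^A-X,f'(X))$. We have
$$X^A-X=\sum_{A'\approx A}w_{A'}(Y_{A'\setminus A}-Y_{A'}).$$
For $S\subseteq A'$, Harris's inequality gives
$$|\operatorname{Cov}(Y_S,f'(X))|=p_S\big|\mathbb E[f'(X^S)-f'(X)]\big|\le p_S\,\mathbb E[U_{A'}G(X)]\le p_SD_{A'}\,\mathbb EG(X).$$
Use this for $S=A'\setminus A$ and for $S=A'$. The remaining sum is then, in absolute value, at most $\mathbb EG(X)$ times
$$2\sum_{A\approx A'}m_Aw_{A'}p_{A'\setminus A}D_{A'}=2\sum_{A'}m_{A'}D_{A'}^2\le2T.\qquad∎$$

Put $W=(\mu-X)/\sigma$. In terms of $W$, Lemma 8 says that
$$|\mathbb E[Wg(W)-g'(W)]|\le\tfrac52\gamma\,\mathbb EG(W)\quad\text{if }|g''|\le G\text{ and }G\text{ is nondecreasing}.\tag{11}$$

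Let $\psi(u)=1/(1+e^{-u})$. This function is increasing. Since $\psi'''=\psi(1-\psi)(1-6\psi+6\psi^2)$, it satisfies $|\psi'''|\le\psi$.

**Lemma 9.** For all $\lambda>0$ and $t\in\mathbb R$,
$$\Big|\log\frac{\mathbb E\psi(\lambda(W-t))}{\mathbb E\psi(\lambda(Z-t))}\Big|\le\gamma\lambda^3.$$

*Proof.* Let $F(w)=\psi(\lambda(w-t))$ and $W_r=rW+\sqrt{1-r^2}\,Z$, with $Z$ independent of $W$. Gaussian integration by parts gives, for $0<r<1$,
$$\frac d{dr}\mathbb EF(W_r)=\mathbb E[WF'(W_r)-rF''(W_r)].$$
Apply (11) with
$$g(w)=\mathbb EF'\big(rw+\sqrt{1-r^2}\,Z\big),\qquad G(w)=r^2\lambda^3\,\mathbb EF\big(rw+\sqrt{1-r^2}\,Z\big).$$
We obtain $|\frac d{dr}\log\mathbb EF(W_r)|\le\frac52\gamma\lambda^3r^2$. Integrate over $(0,1)$. ∎

It remains to remove the smoothing. Put
$$M=\max\{8,\kappa^{-1/4}\},\qquad\lambda=M(1+z),\qquad b=\gamma\lambda^3=M^3\kappa,\qquad a=4b+2\log M+4.$$
We first check that
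$$a+2\le2M(1+z)^2.\tag{12}$$
We have $2\log M+6\le3M/2$. If $M=8$, then $b\le(1+z)^2$ because $\gamma(1+z)\le2^{-9}$. If $M>8$, then $b=1/M$. In both cases $4b\le M(1+z)^2/2$, and (12) follows.

Let $L$ have distribution function $\psi$. Its density is at most $e^{-|u|}$, so $\mathbb Ee^{|L|/2}\le4$ and $\mathbb EL^2\le4$. Write
$$\overline N_\lambda(t):=\mathbb E\psi(\lambda(Z-t))=\mathbb E\overline N(t+L/\lambda).$$
The standard Mills ratio bound $0\le-(\log\overline N)'(t)\le1+t_+$ gives, for all real $v$,
$$e^{-(1+z)|v|-v^2/2}\le\overline N(z+v)/\overline N(z)\le e^{(1+z)|v|}.$$
Using Jensen's inequality, and (12) for the second bound, we deduce
$$\overline N_\lambda(z-c/\lambda)\le e^{(c+3)/M}\,\overline N(z)\quad(c\ge0),\qquad\overline N_\lambda(z+a/\lambda)\ge e^{-2(a+2)/M}\,\overline N(z).\tag{13}$$

For $u<0$ we have $\psi(u-a)\le e^{u-a}\le2e^{-a}\psi(u)$. Hence for all $u$,
$$\psi(u-a)-2e^{-a}\psi(u)\le\mathbf 1_{\{u\ge0\}}\le(1+e^{-a})\psi(u+a).$$
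Substitute $u=\lambda(W-z)$ and take expectations. Lemma 9 and (13) give
$$e^{-b-2(a+2)/M}-2e^{-a+b+3/M}\le\frac{\mathbb P(W\ge z)}{\overline N(z)}\le(1+e^{-a})\,e^{b+(a+3)/M}.$$
On the left, the ratio of the second term to the first is
$$2e^{-a+2b+(2a+7)/M}\le2e^{-a/2+2b+1}\le1/M.$$
So the logarithm of $\mathbb P(W\ge z)/\overline N(z)$ is $O(b+M^{-1}\log M)$. Finally, $b\le512\kappa+\kappa^{1/4}$ and $M^{-1}\log M=O(\kappa^{1/5})$. ∎

## 6. Proof of Theorem 4

List $\mathcal A$ as $A_1,\dots,A_N$, take the $\xi_A$ independent of $(Y_i)$, and put
$$a_j=\mathbb EF(Y_{A_1},\dots,Y_{A_j},\xi_{A_{j+1}},\dots,\xi_{A_N}).$$
Fix $j\ge1$ and write $A=A_j$. For $c\in\{0,1\}$, let $F_c$ be the average over the $\xi$'s of
$$F(Y_{A_1},\dots,Y_{A_{j-1}},c,\xi_{A_{j+1}},\dots,\xi_{A_N}).$$
Then $F_0\ge F_1\ge0$ are decreasing functions of $(Y_i)$, and
$$a_{j-1}=\mathbb EF_0-p_A\,\mathbb E(F_0-F_1),\qquad a_j=\mathbb EF_0-p_A\,\mathbb E(F_0^A-F_1^A).$$
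So $a_j-a_{j-1}=p_A(e_0-e_1)$, where $e_c=\mathbb E(F_c-F_c^A)$.

Let $\mathcal E$ be the increasing event that $Y_{A_i\setminus A}=1$ for some $i<j$ with $A_i\approx A$. Outside $\mathcal E$, setting the coordinates in $A$ to 1 changes none of $Y_{A_1},\dots,Y_{A_{j-1}}$. Thus $0\le F_c-F_c^A\le F_c\mathbf 1_{\mathcal E}$, and Harris's inequality gives
$$0\le e_c\le\mathbb P(\mathcal E)\,\mathbb EF_c.$$
Also $\mathbb EF_1\le a_{j-1}$ and $(1-\Pi)\mathbb EF_0\le a_{j-1}$. With $t_j=p_A\mathbb P(\mathcal E)\le\Pi$, we get
$$e^{-t_j/(1-\Pi)}a_{j-1}\le(1-t_j)a_{j-1}\le a_j\le e^{t_j/(1-\Pi)}a_{j-1}.$$
The union bound gives $\sum_jt_j\le\Delta$. Iterating over $j$ proves the theorem. ∎

## 7. Proof of Theorem 5

Now $\mathcal A$ is the family of copies of $H$ in $K_n$. Let $S$ be a set of at most $2e_H$ edges, and let $\emptyset\ne G\subseteq S$. Then
$$\sum_{A:\,A\cap S=G}p_{A\setminus S}=O(n^{v_H-v_G}p^{e_H-e_G})=O(\mu/\Psi_G),\tag{14}$$
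and the sum is empty unless $G$ is isomorphic to a subgraph of $H$. We also use the standard estimate $\Lambda\asymp\mu^2/\Phi$ [JW, Lemma 22], which gives $\sigma^2\asymp\mu^2/\Phi$.

### 7.1 Part (a)

By (14),
$$T\le\sum_{A\approx A'}p_{A\cup A'}\,\mathbb EU_{A\cup A'}=O(\Lambda\mu/\Phi).$$
So $\gamma=O(\Phi^{-1/2})$. For $z=\varepsilon\mu/\sigma\asymp\varepsilon\sqrt\Phi$ we get $\gamma(1+z)\to0$ and $\kappa=O(\Phi^{-1/2}+\varepsilon^3\Phi)$. Both claims follow from Theorem 3. ∎

*Remark.* Both claims fail for the upper tail. Take $H=K_5$ and $p=n^{-2/5}$, so that $\mu\asymp\sigma^2\asymp\Phi=n$. An excess of $n^{0.65}$ copies has Gaussian exponent of order $n^{0.3}$. Planting a clique on $O(n^{0.13})$ vertices produces this excess at a cost of only $O(n^{0.26}\log n)$.

### 7.2 Part (b)

For large $n$ we have $\Phi=n^vp^e\asymp\pi|\mathcal B|$.

Distinct cores $G,G'$ are edge-disjoint. Otherwise $\Psi_{G\cap G'}\Psi_{G\cup G'}\le\Psi_G\Psi_{G'}=\Phi^2$, although neither $G\cap G'$ nor $G\cup G'$ has $e$ edges, contradicting noncriticality.

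Let $r$ be the number of cores. Each $A\in\mathcal A$ contains exactly $r$ members of $\mathcal B$; let $C(A)$ be their union. Define
$$f(u)=p^{e_H-re}\sum_{A\in\mathcal A}\ \prod_{B\in\mathcal B,\,B\subseteq A}u_B,\qquad\widetilde X=f((Y_B)_B),\qquad X^*=f((\xi_B)_B),$$
where the $\xi_B$ are independent Bernoulli variables with mean $\pi$. Then $f(\pi y)=t(y)\mu$, and $X$, $\widetilde X$ and $X^*$ all have mean $\mu$.

For each of these three variables $V$, write $\ell_V(\eta)=-\log\mathbb P(V\le\eta\mu)$. By (3), there is a constant $C_0$ with $\ell_V(\eta)\le C_0\Phi$ for all $\eta\ge0$. Also $\mathcal R(\eta)=O(\Phi)$. By (5), $\ell_X(\eta)=\Omega(\Phi)$ for fixed $\eta<1$. So it suffices to prove $\ell_X(\eta)=\mathcal R(\eta)+o(\Phi)$.

**Step 1: removing the edges outside the cores.** *For fixed $\eta\in[0,1]$ and $\zeta\in(0,1)$,*
$$\ell_X(\eta+\zeta)\le\ell_{\widetilde X}(\eta)+O(1),\qquad\ell_{\widetilde X}(\eta+\zeta)\le\ell_X(\eta)+O(1).\tag{15}$$

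For any function $F$ of the edges,
$$\mathbb E[F\cdot(\widetilde X-X)]=\sum_Ap_A\,\mathbb E[F^{C(A)}-F^A].\tag{16}$$
For the decreasing function $F=\mathbf 1_{\{\widetilde X\le\eta\mu\}}$, the right side is nonnegative. Hence $\mathbb E[X\mid\widetilde X\le\eta\mu]\le\eta\mu$, and Markov's inequality gives the first bound in (15).

For the second, take $F=\exp\{-s(X-\eta\mu)_+\}$ with $s=4C_0\Phi/(\zeta\mu)$. Let $U_A'$ be the sum of $Y_{A'\setminus A}$ over the copies $A'$ that meet $A\setminus C(A)$. Then
$$F^{C(A)}-F^A\le s\,(X^A-X^{C(A)})\,F^{C(A)}\le s\,U_A'F.$$
For these copies $A'$, the intersection $A'\cap A$ is not a core of $A$. So (14) gives $\mathbb EU_A'=o(\mu/\Phi)$. By Harris, (16) is at most $o(\mu)\,\mathbb EF$.

Let $\nu$ be the measure with density $F/\mathbb EF$. We have just shown that $\mathbb E_\nu\widetilde X\le\mathbb E_\nu X+o(\mu)$. By Jensen's inequality,
$$s\,\mathbb E_\nu(X-\eta\mu)_+\le\log\mathbb E_\nu[1/F]=-\log\mathbb EF\le C_0\Phi.$$
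Thus $\mathbb E_\nu\widetilde X\le(\eta+\zeta/2)\mu$ for large $n$, and Markov's inequality gives $\nu(\widetilde X\le(\eta+\zeta)\mu)\ge\zeta/4$. Since $\mathbf 1_{\{X\le\eta\mu\}}\le F\le1$,
$$\mathbb P(\widetilde X\le(\eta+\zeta)\mu)\ge\tfrac\zeta4\,\mathbb EF\ge\tfrac\zeta4\,\mathbb P(X\le\eta\mu).$$
This proves (15).

**Step 2: making the cores independent.** Two distinct intersecting members of $\mathcal B$ meet in a copy of some $G\subseteq H$ with $e_G<e$. So the family $\mathcal B$ has
$$\Delta=O\Big(\sum_{G\subseteq H,\ e_G<e}\Phi^2/\Psi_G\Big)=o(\Phi).$$
Theorem 4, applied to the decreasing function $\mathbf 1_{\{f\le\eta\mu\}}$, gives
$$\ell_{\widetilde X}(\eta)=\ell_{X^*}(\eta)+o(\Phi).\tag{17}$$

**Step 3: the independent model.** We use the following result of Kozma and Samotij [KS, Theorems 6 and 7 of the arXiv version].

> For all $r$, $K$, $\zeta>0$ and $\pi_0<1$ there are $\lambda>0$ and $C$ with the following property. Let $f$ be an $r$-homogeneous multilinear polynomial with nonnegative coefficients, in variables indexed by a finite set $\mathcal B$. Let $\xi$ be i.i.d. Bernoulli with mean $\pi\le\pi_0$. Suppose that $\partial_{\mathcal S}f(\mathbf 1)\le K(\lambda\pi)^{|\mathcal S|-1}f(\mathbf 1)/|\mathcal B|$ for all nonempty $\mathcal S\subseteq\mathcal B$. Then for all $\eta\ge0$,
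> $$(1-\zeta)R_f(\eta+\zeta)-C\le-\log\mathbb P\big(f(\xi)\le\eta\,\mathbb Ef(\xi)\big)\le(1+\zeta)R_f((1-\zeta)\eta)+C,$$
> where $R_f(\eta)=\min\{\sum_Bi_\pi(q_B):q\in[0,1]^{\mathcal B},\ f(q)\le\eta\,\mathbb Ef(\xi)\}$.

Lowering a coordinate $q_B>\pi$ to $\pi$ preserves feasibility and reduces the cost. So $R_f=\mathcal R$ for our polynomial.

To check the hypothesis, let $|\mathcal S|=j$ and $\partial_{\mathcal S}f\ne0$. The union $G$ of the members of $\mathcal S$ lies in a copy of $H$ and has $je$ edges. Hence
$$\frac{\partial_{\mathcal S}f(\mathbf 1)}{f(\mathbf 1)/|\mathcal B|}=O(n^{v-v_G})=O(\pi^{j-1}\Phi/\Psi_G).$$
This is $O(1)$ for $j=1$ and $o(\pi^{j-1})$ for $j\ge2$. So the result applies for large $n$, with $K$ depending only on $H$.

Combining it with (15) and (17), for fixed $\eta\in(0,1)$ and small fixed $\zeta$ we get
$$(1-\zeta)\,\mathcal R(\eta+2\zeta)-o(\Phi)\le\ell_X(\eta)\le(1+\zeta)\,\mathcal R\big((1-\zeta)(\eta-\zeta)\big)+o(\Phi).$$
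By (6), the functions $y\mapsto i_\pi(\pi y)/\pi$ are equicontinuous on $[0,1]$. Since $t(cy)=c^rt(y)$, rescaling $y$ shows that $\mathcal R/\Phi$ is continuous at each $\eta>0$, uniformly in $n$. Letting $\zeta\to0$ proves (b) for $\eta>0$.

**Step 4: the case $\eta=0$.** We use the usual supersaturation argument [ES]. Let $\rho_n$ be the least density, within $\mathcal B$, of a subfamily that has a member inside every copy of $H$. Then $\mathcal R(0)=\rho_n|\mathcal B|\,i_\pi(0)$, and (3) gives $\ell_X(0)\le\mathcal R(0)$.

All members of $\mathcal B$ have $v$ vertices. So restricting a subfamily to a uniformly random $m$-set of vertices preserves its expected density. It follows that $\rho_m\le\rho_n$ for $v_H\le m\le n$, and so $\rho_n$ increases to a limit $\rho$.

Let $\eta>0$ and $t(y)\le\eta$, and put $\mathcal S=\{B:y_B\le\eta^{1/(2r)}\}$. At most a $\sqrt\eta$ fraction of the copies of $H$ contain no member of $\mathcal S$. A random $m$-set spans none of these copies with probability at least $1-m^{v_H}\sqrt\eta$. In that event $\mathcal S$ has density at least $\rho_m$ inside the $m$-set. Hence
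$$\mathcal R(\eta)\ge\rho_m\big(1-m^{v_H}\sqrt\eta\big)\,|\mathcal B|\;i_\pi\big(\pi\eta^{1/(2r)}\big).$$
For each fixed $\eta>0$ we have $\ell_X(0)\ge\ell_X(\eta)=\mathcal R(\eta)+o(\Phi)$. Let $n\to\infty$, then $\eta\to0$, then $m\to\infty$, using equicontinuity again. This gives $\ell_X(0)\ge\mathcal R(0)-o(\Phi)$ and completes the proof. ∎
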